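\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\an}{\mathit{an}}
\newcommand{\wB}{\widetilde{B}}
\DeclareMathOperator{\rhd2}{rhd}
\newcommand{\depth}{\operatorname{rhd}}
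\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\hocolim}{\operatorname*{hocolim}}

\begin{document}

\title[Realizing higher stacks by finite covers]
{On the realization of higher \'etale stacks by finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Riemann existence theorem is extended from covering spaces to fibrations whose fibers are $\pi$-finite. We prove that if $X$ is a smooth complex projective variety of dimension $n$ and $E\to X(\bC)$ is such a fibration, then there is a \emph{finite} morphism of schemes $Y\to X$ and an $n$-connected map $Y(\bC)\to E$ over $X(\bC)$. Locally and up to homeomorphism, $Y$ is a flat complete intersection over $X$. It is defined over any field of definition of the higher stack corresponding to $E$, and after an $n$-connected finite cover, maps into $E$ come from morphisms into $Y$. In particular, for every $\pi$-finite space $V$ some finite cover of $\bP^n$ has the homotopy type of $V\times\bC\bP^\infty$ below degree $n$. The proof combines Artin's theorem on joins of Hensel rings with a construction which turns the horn-filling condition of a Kan fibration into equations.
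\end{abstract}

\maketitle

\section{Introduction}

A covering space of a complex variety is a topological object, described by an action of the fundamental group on a set. Nothing in this description refers to polynomials. When the set is finite, however, the covering space is again a variety:

\begin{theorem}[{\cite[XII, Th\'eor\`eme 5.1]{SGA1}}]\label{thm:RET}
Let $X$ be a scheme of finite type over $\bC$. Then $Y\mapsto Y_\an$ is an equivalence from finite \'etale covers of $X$ to finite covering spaces of $X_\an$.
\end{theorem}

\'Etale homotopy theory grew out of the wish to do for the whole homotopy type what this theorem does for the fundamental group. The higher analogue of a finite set is a \emph{$\pi$-finite} space: one with finitely many components and finitely many non-zero homotopy groups, each finite. The higher analogue of a finite covering space is a fibration with $\pi$-finite fibers. The comparison theorem of Artin and Mazur \cite{AM}, in the $\infty$-categorical form proved by Carchedi \cite[Section 4]{Ca}, implies that every such fibration over $X_\an$ comes from a locally constant sheaf of spaces on the \'etale site of $X$. See \cite{Ho} for the resulting Galois theory.

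This is weaker than Theorem \ref{thm:RET} in one important respect: the algebraic object obtained is a higher stack, and is no longer a variety. Several constructions go part of the way towards replacing it by one. For a finite group $G$, the Godeaux--Serre varieties approximate $BG\times\bC\bP^\infty$ \cite{Se,AH}. The covers of Bloch and Gieseker \cite{BG} extract roots of line bundles, and those of Kresch and Vistoli \cite{KV} split gerbes which are quotient stacks. These all concern fibers with no homotopy above degree one, and they depend on linear representations. In all degrees, Bhatt \cite{Bh} shows that a cohomology class with finite coefficients dies on some finite cover, but his theorem does not describe the homotopy type of the cover. In the other direction, Lazarsfeld \cite{La} shows that a smooth connected cover of $\bP^n$ of degree $d$ has the rational cohomology of $\bP^n$ through degree $n+1-d$, so that a smooth cover of small degree has little room for new topology.

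In this paper we show that over a smooth projective variety, \emph{every} fibration with $\pi$-finite fibers is realized below the dimension by a finite cover. There is no restriction on the homotopy groups of the fiber, on its $k$-invariants, or on how it is twisted over the base. Thus, once ramification is allowed, finite morphisms account for the higher covering spaces as well as the ordinary ones.

Our covers are singular, and in general reducible. Their singularities are homeomorphic to those of complete intersections, which is what the Lefschetz theorems need. We do not prove that they can be chosen smooth or normal, and we obtain flatness only locally and up to homeomorphism.

\subsection{The existence theorem}
Fix a subfield $k\subset\bC$. Two notions enter the statement.

\medskip
\textbf{$\pi$-finite stacks:}
For a scheme $X$ and a space $B$, let $\Gamma(X;B)$ be the space of sections of the constant \'etale sheaf with value $B$. If $X$ is separated and of finite type over $k$, analytification gives a natural map
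\begin{equation}\label{eq:comparison}
\Gamma(X;B)\longrightarrow\Hom(X_\an,B),\qquad c\mapsto c_\an .
\end{equation}
A map of $\pi$-finite spaces $\wB\to B$ and a point $c\in\Gamma(X;B)$ define a higher stack $\cE\to X$, whose points over an $X$-scheme $T$ are the lifts of $c|_T$ to $\Gamma(T;\wB)$. We call this a \emph{$\pi$-finite stack} over $X$, and write $\cE_\an$ for the homotopy pullback of $\wB$ along $c_\an$.

For $k=\bC$ and $B$ $\pi$-finite, the map (\ref{eq:comparison}) is an equivalence \cite[Section 4]{Ca}. Fibrations with a given $\pi$-finite fiber $V$ are classified by $B\mathbf{Aut}(V)$, which is again $\pi$-finite. Hence for $k=\bC$ every fibration over $X_\an$ with $\pi$-finite fibers is of the form $\cE_\an$.

\medskip
\textbf{Complete intersections up to homeomorphism:}
A morphism is \emph{syntomic} if it is a flat local complete intersection. We call $Y\to X$ \emph{topologically syntomic} if $Y$ is covered by Zariski open sets, each of which admits a finite universal homeomorphism over $X$ onto a syntomic $X$-scheme. This property is stable under base change.

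\medskip
Our main result is the following.

\begin{theorem}\label{thm:intro}
Let $X$ be a projective $k$-scheme which is smooth, or more generally a local complete intersection, of pure dimension $n$. Let $\cE\to X$ be a $\pi$-finite stack. Then there are a finite, topologically syntomic morphism $Y\to X$ and an $X$-morphism $Y\to\cE$ such that
$$Y_\an\longrightarrow\cE_\an$$
is $n$-connected: it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$.
\end{theorem}

We prove a version for arbitrary projective $X$, compatible with finite base change, in Theorem \ref{thm:main}. Theorem \ref{thm:maps} treats morphisms and uniqueness. The case of projective space extends the Godeaux--Serre construction from finite groups to $\pi$-finite spaces, at the cost of allowing singularities:

\begin{corollary}\label{cor:GS}
For every non-empty $\pi$-finite space $V$ and every $n$, there is a finite, surjective, topologically syntomic morphism $Y\to\bP^n_{\bQ}$ with an $n$-connected map $Y_\an\to V\times\bC\bP^\infty$.
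\end{corollary}

\subsection{Overview of our approach}
The basic operation is to adjoin a root of a monic polynomial whose coefficients are sections of powers of an ample line bundle. We call a succession of these a \emph{monic tower}. The argument has four steps.

\begin{itemize}
\item[1)] By the Lefschetz theorem of Hamm and L\^e, a monic tower does not change the homotopy type below the dimension, however special its polynomials are.
\item[2)] After a monic tower $X'\to X$, any $\pi$-finite stack is pulled back from a Kan fibration $\bfE\to\bfK$ over the nerve of a finite Zariski cover of $X'$.
\item[3)] The simplices of $\bfE$ prescribe how to glue closed subsets of $X'$ into a finite cover $Y$. Filling the horns at the $i^{th}$ vertex shows that $Y$ is homeomorphic to a monic tower over the $i^{th}$ open set. These descriptions do not glue, which is how $Y$ escapes the conclusion of 1).
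\item[4)] Using prisms in place of simplices extends $Y$ to a simplicial scheme whose realization is the given fibration. Each of its terms is \emph{globally} homeomorphic to a monic tower over $Y$. A second use of 1) finishes the proof.
\end{itemize}

Step 2) adapts Artin's comparison of \v{C}ech and \'etale cohomology \cite{Ar}. The device of adjoining roots of all monic polynomials is standard, and underlies Gabber's vanishing theorem for absolutely integrally closed rings \cite{Stacks}. The gluing in step 3) is a relative form of Stanley's face ring of a simplicial poset \cite{St}.

\subsection{Conventions and notation}
\begin{itemize}
\item[1.] A \emph{variety} is a separated $k$-scheme of finite type, possibly reducible or non-reduced. We write $X_\an$ for $X(\bC)$ with its analytic topology. As in \cite{Ca}, $\Hom$ denotes a mapping space.
\item[2.] A map is \emph{$m$-connected} if all its homotopy fibers are $(m-1)$-connected. Such maps are stable under composition and homotopy base change. A section of an $m$-connected map is $(m-1)$-connected.
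\item[3.] Topological constructions take place in compactly generated spaces, and $\|\cdot\|$ denotes fat geometric realization.
\end{itemize}

\section{Monic towers}

In this section we recall the form of the Lefschetz theorem which we need, and apply it to monic polynomials.

\subsection{Rectified homotopical depth}
The following notion is due to Grothendieck; see \cite[Section 1]{HL}.

\begin{definition}
A variety $T$ has \textbf{rectified homotopical depth} $\depth(T)\ge m$ if every locally closed irreducible analytic subset $A\subset T_\an$ has a dense Zariski open subset whose points admit a fundamental system of neighborhoods $N$ in $T_\an$ for which the pair $(N,N\setminus A)$ is $(m-\dim A-1)$-connected.
\end{definition}

This condition is local. It is invariant under finite universal homeomorphisms, since these preserve the topology, the analytic subsets, and their dimensions.

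\begin{theorem}[{Hamm--L\^e \cite[Theorems 1.4, 3.2.1 and 3.4.1]{HL}}]\label{thm:HL}
\leavevmode
\begin{itemize}
\item[1)] One has $\depth(T\times\bA^1)\ge\depth(T)+1$. If $Z\subset T$ is locally defined by $c$ equations, then $\depth(Z)\ge\depth(T)-c$. In particular a local complete intersection of pure dimension $n$ has depth at least $n$.
\item[2)] Let $V$ be a complex projective variety, $H$ a hyperplane section, and $Z\subset V$ a closed subvariety disjoint from $H$. If $\depth(V\setminus(H\cup Z))\ge m$, then the pair $\bigl((V\setminus Z)_\an,H_\an\bigr)$ is $(m-1)$-connected.
\end{itemize}
\end{theorem}

The hyperplane in 2) need not be general.

\begin{lemma}\label{lem:depth}
If $Y\to T$ is finite and topologically syntomic, then $\depth(Y)\ge\depth(T)$.
\end{lemma}

\begin{proof}
By locality and invariance under homeomorphism, it suffices to treat a quasi-finite syntomic $T$-scheme. This is locally defined by $N$ equations in $T\times\bA^N$, for some $N$, so Theorem \ref{thm:HL}, 1) applies.
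\end{proof}

\subsection{The Lefschetz theorem for monic towers}

\begin{definition}
Let $M$ be an ample line bundle on a variety $T$, and let $z$ be the tautological section on its total space $\mathbf{V}(M)$. A \textbf{monic cover} of $T$ is a subscheme of $\mathbf{V}(M)$ defined by an equation
$$P(z)=z^d+a_1z^{d-1}+\dots+a_d=0,\qquad d\ge1,\quad a_j\in H^0(T,M^{j}).$$
A \textbf{monic tower} is a finite composite of monic covers, with possibly different line bundles.
\end{definition}

Monic towers are finite, surjective and syntomic, and they are stable under base change along finite morphisms.

\begin{proposition}\label{prop:monic}
Let $T$ be projective with $\depth(T)\ge m$, and let $Z\to T$ be a monic tower. Then $\depth(Z)\ge m$, and $Z_\an\to T_\an$ is $m$-connected.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{lem:depth}. For the second we may then assume that $Z$ is a single monic cover, and that $k=\bC$. Put $R=\bigoplus_{j\ge0}H^0(T,M^j)$ and $V=\Proj R[z]$, with $z$ in degree one. This projective cone is the union of $\mathbf{V}(M)$ and finitely many vertices. Since $P$ is monic, it does not vanish at the vertices. A power of $P$ is a linear form for a suitable projective embedding of $V$, so $Z$ is the support of a hyperplane section. By Theorem \ref{thm:HL}, $\mathbf{V}(M)$ has depth at least $m+1$, and hence $Z_\an\to\mathbf{V}(M)_\an$ is $m$-connected. The projection $\mathbf{V}(M)_\an\to T_\an$ is a homotopy equivalence.
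\end{proof}

\section{Finite covers from Kan fibrations}

In this section we carry out steps 3) and 4), for a fibration which is already given combinatorially.

\subsection{Colorings}
Fix $r\ge0$. Let $\cP$ be the poset of non-empty subsets of $\{0,\dots,r\}$, and let $\cP_i$ consist of those subsets which contain $i$.

\begin{definition}
A \textbf{colored complex} $K$ is a contravariant functor $I\mapsto K_I$ from $\cP$ to finite sets. For $\sigma\in K_J$ and $I\subset J$, we call the image $\sigma|_I\in K_I$ a \textbf{face} of $\sigma$.
\end{definition}

Gluing a simplex $\Delta^I$ for each $\sigma\in K_I$ gives a simplicial set $\bfK$, whose realization we denote by $|K|$. Each of these simplices is embedded, because its vertices have distinct colors. For fixed $I$, the open stars of the $\sigma\in K_I$ are disjoint and contractible, and their union is the locus where all the barycentric coordinates indexed by $I$ are positive. This open cover identifies $|K|$ with $\hocolim_I K_I$.

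\begin{definition}
A \textbf{coloring} of a variety $X$ by $K$ consists of ample line bundles $L_0,\dots,L_r$, sections $s_i\in H^0(X,L_i)$ without common zero, and decompositions into possibly empty open sets
$$U_I:=\{x : s_i(x)\ne0\text{ for all }i\in I\}=\coprod_{\sigma\in K_I}U_\sigma$$
such that $U_\sigma\subset U_\tau$ whenever $\tau$ is a face of $\sigma$.
\end{definition}

We write $L_I=\bigotimes_{i\in I}L_i$ and $s_I=\prod_{i\in I}s_i$. For a point $x$, let $I(x)$ be the set of $i$ with $s_i(x)\ne0$, and let $\sigma(x)\in K_{I(x)}$ label the piece containing $x$. For $\sigma\in K_J$ put
$$X_\sigma=\{x:\sigma(x)\text{ is a face of }\sigma\}.$$
This set is Zariski closed, since its complement is the union of the $U_\tau$ with $\tau$ not a face of $\sigma$.

A coloring determines, for every space $B$, a map
$$\kappa^*:\Hom(|K|,B)\simeq\lim_I B^{K_I}\longrightarrow\lim_I\Gamma(U_I;B)\simeq\Gamma(X;B).$$
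It also determines a continuous map $\mu:X_\an\to|K|$. Namely, choose Hermitian metrics on the $L_i$, and send $x$ to the point of the simplex $\sigma(x)$ with barycentric coordinates $|s_i(x)|/\sum_j|s_j(x)|$. Continuity can be checked on the closed sets $X_\sigma$. Since $\mu$ carries $U_\sigma$ into the open star of $\sigma$, it is compatible with the two open covers, and we have a natural equivalence
\begin{equation}\label{eq:mu}
(\kappa^*b)_\an\simeq b\circ\mu .
\end{equation}

\subsection{The cover attached to a map of colored complexes}
Let $X$ be colored by $K$, and let $p:S\to K$ be a map of colored complexes. Consider the vector bundle $\bigoplus_{I}\bigoplus_{e\in S_I}L_I$ over $X$, with coordinates $y_e$. For a geometric point $x$ and an element $f\in S_{I(x)}$ over $\sigma(x)$, denote by $(x,f)$ the point over $x$ with coordinates
$$y_e=\begin{cases}s_I(x)&\text{if $e\in S_I$ is a face of $f$,}\\ 0&\text{otherwise.}\end{cases}$$
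Different $f$ give different points. For a fixed $f\in S_J$, the same formula defines a section of the bundle over the closed set $X_{p(f)}$, and its value at $x$ is $(x,f|_{I(x)})$. The points $(x,f)$ therefore form the union of the images of finitely many sections over closed subsets.

\begin{definition}
Let $Y(S)$ be this union, with its reduced structure.
\end{definition}

The scheme $Y(S)$ is finite over $X$. It is colored by $S$, using the same sections $s_i$ and the pieces $\{y_e\ne0\}$. Its formation commutes with finite base change up to nilpotents, and $Y(K)\to X$ is a universal homeomorphism. A map $S'\to S$ over $K$ induces a morphism $Y(S')\to Y(S)$, given by $y_e=\sum_{e'\mapsto e}y_{e'}$.

If $s_i$ vanishes nowhere, then every $I(x)$ lies in $\cP_i$, and the construction makes sense for functors defined only on $\cP_i$. The next definition and lemma apply with either $\cP$ or $\cP_i$ as the indexing poset.

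\begin{definition}
A map $S'\to S$ has the \textbf{filling property} if for every $J$ and every $f\in S_J$, each compatible family of lifts to $S'$ of the proper faces of $f$ extends to a lift of $f$.
\end{definition}

\begin{lemma}\label{lem:filling}
Let $S'\to S$ be a map over $K$ with the filling property, and let $Y(S)\to Z$ be a universal homeomorphism of finite $X$-schemes. Then $Y(S')\to Z$ factors as a finite universal homeomorphism followed by a monic tower.
\end{lemma}

\begin{proof}
Let $\cA$ be a downward closed subset of the indexing poset. Define $S^{\cA}_J$ to be the set of $f\in S_J$ equipped with compatible lifts to $S'$ of the faces $f|_I$, for those $I\subset J$ which lie in $\cA$. This gives $S$ when $\cA$ is empty and $S'$ when $\cA$ is the whole poset. We enlarge $\cA$ by one element $I$ at a time, and at each step take for $Z$ the tower constructed so far. This reduces us to the case where, for some $I$,
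\begin{itemize}
\item[a)] $S'_J=S_J$ if $I\not\subset J$,
\item[b)] $S'_J=S_J\times_{S_I}S'_I$ if $I\subset J$, and
\item[c)] $S'_I\to S_I$ is surjective.
\end{itemize}
Here c) is the filling property at $I$.

Choose an injection $\lambda:S'_I\to k$, and sections $t_1,\dots,t_d$ of $S'_I\to S_I$, with $d\ge1$, whose images cover $S'_I$. The decomposition of $Y(S)|_{U_I}$ indexed by $S_I$ transfers to the homeomorphic scheme $Z|_{U_I}$. Thus $\lambda\circ t_j$ is a locally constant function on $Z|_{U_I}$. For $N$ large, each $(\lambda\circ t_j)s_I^N$ extends to a section $a_j\in H^0(Z,L_I^N)$ divisible by $s_I$. Let $Z'\to Z$ be the monic cover
$$\prod_{j=1}^d(z-a_j)=0,$$
and consider on $Y(S')$ the section
$$z=s_I^{N-1}\sum_{e'\in S'_I}\lambda(e')\,y_{e'} .$$

Let $(x,f)$ be a geometric point of $Y(S)$. If $I\not\subset I(x)$, it has one preimage in $Y(S')$, by a), and there $z$ and all the $a_j$ vanish. If $I\subset I(x)$, then by b) its preimages correspond to the lifts $e'$ of $f|_I$, and $z$ takes on them the values $\lambda(e')s_I(x)^N$. These values are distinct, and they are exactly the values of the $a_j$. As $Y(S')$ is reduced, $z$ defines a morphism $Y(S')\to Z'$. It is finite and bijective on geometric points, hence a universal homeomorphism.
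\end{proof}

\subsection{The homotopy type of the cover}
Let $\bfE\to\bfK$ be a minimal Kan fibration whose fibers are non-empty and $\pi$-finite. Over each simplex $\sigma\in K_I$ it is a product $\Delta^I\times F_\sigma$, with $F_\sigma$ a minimal Kan complex \cite[Section I.10]{GJ}. The vertices of $F_\sigma$ correspond to its components, and its $q$-simplices with a given boundary form either the empty set or a torsor under a $q^{th}$ homotopy group. By induction, $F_\sigma$ has finitely many simplices in each degree.

Let $\Sec(\sigma)\cong F_\sigma^{\Delta^I}$ be the simplicial set of sections of $\bfE$ over $\sigma$. Its $q$-simplices are the maps $\Delta^I\times\Delta^q\to\bfE$ over $\sigma$, and there are finitely many of them. We obtain a simplicial object $S^\bullet$ in colored complexes over $K$, and a simplicial finite $X$-scheme $Y^\bullet$, by setting
$$S^q_I=\coprod_{\sigma\in K_I}\Sec(\sigma)_q,\qquad Y^q=Y(S^q).$$

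\begin{lemma}\label{lem:local}
The morphism $Y^0\to X$ is topologically syntomic.
\end{lemma}

\begin{proof}
We work over the open set where $s_i\ne0$. Forgetting the coordinates $y_e$ with $e\in S^0_I$ and $i\notin I$ gives a finite universal homeomorphism from $Y^0$ to $Y(S^0|_{\cP_i})$. By Lemma \ref{lem:filling}, it is enough to check that $S^0\to K$ has the filling property on $\cP_i$. For $J=\{i\}$ this says that the fibers are non-empty. For larger $J$, the proper faces of $\Delta^J$ containing the vertex $i$ make up the horn at $i$, so this is the Kan condition.
\end{proof}

\begin{lemma}\label{lem:prisms}
The morphism $Y^q\to Y^0$ induced by a vertex $v$ of $\Delta^q$ factors as a finite universal homeomorphism followed by a monic tower.
\end{lemma}

\begin{proof}
The filling property of $S^q\to S^0$ on $\cP$ asks us to extend maps to $\bfE$ over $\bfK$ along the inclusions
$$(\partial\Delta^J\times\Delta^q)\cup(\Delta^J\times\{v\})\hookrightarrow\Delta^J\times\Delta^q .$$
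These are anodyne. Now apply Lemma \ref{lem:filling} with $Z=Y^0$.
\end{proof}

Let $E=X_\an\times_{|K|}|\bfE|$, formed using $\mu$. This is a homotopy pullback, since $|\bfE|\to|K|$ is a fibration. The elements of $S^0$ are simplices of $\bfE$, so there is a map $|S^0|\to|\bfE|$ over $|K|$. Together with the map $\mu$ for the coloring of $Y^0$, it gives a map $Y^0_\an\to E$.

\begin{proposition}\label{prop:connected}
If $X$ is projective and $\depth(X)\ge m$, then $Y^0_\an\to E$ is $m$-connected.
\end{proposition}

\begin{proof}
A point of $Y^q_\an$ is a pair $(x,f)$ with $f:\Delta^{I(x)}\times\Delta^q\to\bfE$. The evaluation maps $(x,f,t)\mapsto\bigl(x,|f|(\mu(x),t)\bigr)$, for $t\in|\Delta^q|$, are compatible with faces. They factor our map as
$$Y^0_\an\longrightarrow\|Y^\bullet_\an\|\stackrel{ev}{\longrightarrow}E .$$

We first show that $ev$ is a weak equivalence. Let $X^{(j)}$ be the closed set where $I(x)$ has at most $j+1$ elements, and for a $j$-simplex $\sigma$ let $\partial X_\sigma=X_\sigma\cap X^{(j-1)}$. We give these sets their analytic topology. The part of $Y^q_\an$ over $X^{(j)}$ is obtained from the part over $X^{(j-1)}$ by attaching $X_\sigma\times\Sec(\sigma)_q$ along $\partial X_\sigma\times\Sec(\sigma)_q$, for each $j$-simplex $\sigma$. This description is natural in $q$. Hence $\|Y^\bullet_\an\|$ is built in the same way from the spaces $X_\sigma\times\|\Sec(\sigma)\|$. Likewise $E$ is built from the spaces $X_\sigma\times|F_\sigma|$. Contracting the simplex $\sigma$ to a vertex deforms
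$$ev:X_\sigma\times\|\Sec(\sigma)\|\longrightarrow X_\sigma\times|F_\sigma|$$
into the product of the identity with evaluation at that vertex, which is a weak equivalence. The same holds over $\partial X_\sigma$. The inclusion $\partial X_\sigma\subset X_\sigma$ is a cofibration, since a pair of projective varieties can be triangulated. The gluing lemma and induction on $j$ now show that $ev$ is a weak equivalence.

It remains to treat the first map. Lemmas \ref{lem:local} and \ref{lem:depth} give $\depth(Y^0)\ge m$. By Lemma \ref{lem:prisms} and Proposition \ref{prop:monic}, the map $Y^q_\an\to Y^0_\an$ is $m$-connected. The degeneracy $Y^0_\an\to Y^q_\an$ is a section of it, so it is $(m-1)$-connected. For $q=0$ it is the identity. The map from the constant simplicial space $Y^0_\an$ to $Y^\bullet_\an$ is therefore $(m-q)$-connected in degree $q$, for every $q$. Such a map is $m$-connected on fat realizations \cite[Lemma 2.4]{ERW}, and the fat realization of the constant simplicial space is equivalent to $Y^0_\an$.
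\end{proof}

\section{\'Etale classes on monic towers}

We now show that the situation of the previous section can always be reached.

\begin{proposition}\label{prop:combinatorial}
Let $X$ be a projective variety, $B$ a $\pi$-finite space, and $c\in\Gamma(X;B)$. There are a monic tower $X'\to X$, a coloring of $X'$ by a colored complex $K$, and a map $b:|K|\to B$ such that $c|_{X'}\simeq\kappa^*b$.
\end{proposition}

We will argue in the limit of all monic towers. Write $X=\Proj R$, with $R$ generated in degree one. For every $e\ge1$ and every polynomial $z^d+a_1z^{d-1}+\dots+a_d$ with $d\ge1$ and $a_j\in R_{je}$, freely adjoin to $R$ a root of degree $e$. Repeat this with the resulting graded ring, and so on countably often, and let $X_\infty$ be $\Proj$ of the union. Each adjoined root depends on finitely many earlier ones, so
$$X_\infty=\lim_\lambda X_\lambda$$
is a cofiltered limit of monic towers over $X$.

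Let $s$ be a homogeneous element of positive degree in this union. Clearing denominators shows that every non-constant monic polynomial over $\cO(D_+(s))$ has a root. Over a local ring of $X_\infty$, every monic polynomial is therefore a product of linear factors. In particular these local rings are strictly Henselian.

For a quasi-compact separated scheme $U$, put
$$F(U)=\colim B^A,\qquad G(U)=\Gamma(U;B),$$
where the colimit runs over the finite decompositions $U=\coprod_{a\in A}U_a$ into non-empty open sets. There is a natural map $F\to G$. Both functors take values in $t$-truncated spaces if $B$ is $t$-truncated. Both turn cofiltered limits with affine transition maps into colimits. For $G$ this follows from \cite[VII.5]{SGA4} by induction on the Postnikov tower of $B$.

We need the following theorem of Artin.

\begin{theorem}[{\cite[Theorem 3.4]{Ar}, \cite[Lemma III.2.18]{Mi}}]\label{thm:Artin}
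Let $A_0,\dots,A_q$ be strict Henselizations of a ring $A$ at prime ideals. Then every affine \'etale cover of $\Spec(A_0\otimes_A\dots\otimes_AA_q)$ has a section.
\end{theorem}

\begin{lemma}\label{lem:stalks}
Let $x_0,\dots,x_q$ be points of $X_\infty$, and let $Z$ be the fiber product over $X_\infty$ of the schemes $\Spec\cO_{x_j}$. Then $F(Z)\to G(Z)$ is an equivalence.
\end{lemma}

\begin{proof}
The points lie in a common affine open set, and their local rings are strictly Henselian, so Theorem \ref{thm:Artin} applies to $Z$. Let $Z_0$ be a connected component of $Z$. An affine \'etale cover of $Z_0$ extends to a cover of an open and closed neighborhood of $Z_0$, and by adding the complement, to a cover of $Z$. Hence it has a section.

It follows that the global sections functor on \'etale sheaves of spaces over $Z_0$ preserves effective epimorphisms. As it also preserves finite limits, it commutes with the formation of homotopy groups. Since $Z_0$ is connected, $B\to G(Z_0)$ is an equivalence. Finally, $F\to G$ restricts to a map of truncated sheaves on the profinite set $\pi_0(Z)$, and we have just shown that it is an equivalence on every stalk.
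\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:combinatorial}]
Let $\Sigma$ run over the finite sets of homogeneous elements of positive degree with no common zero on $X_\infty$. Let $P_\Sigma$ be the finite quotient of the set $X_\infty$ which identifies two points when the same elements of $\Sigma$ vanish at them. For $p\in P_\Sigma$, let $s_p$ be the product of the elements of $\Sigma$ which do not vanish at $p$, and let $U_p=D_+(s_p)$. The $U_p$ cover $X_\infty$. For $H=F$ or $H=G$, form the \v{C}ech cosimplicial space
$$C^q_\Sigma(H)=\prod_{(p_0,\dots,p_q)\in P_\Sigma^{q+1}}H(U_{p_0}\cap\dots\cap U_{p_q}).$$
An inclusion $\Sigma\subset\Sigma'$ gives a map $P_{\Sigma'}\to P_\Sigma$ which refines the cover, so $C^\bullet_\Sigma(H)$ is functorial in $\Sigma$.

The profinite set $\lim_\Sigma P_\Sigma$ is $X_\infty$ with its constructible topology. The factors of $C^q_\Sigma(H)$ form a sheaf on the finite set $P_\Sigma^{q+1}$. Pull these sheaves back to $\lim_\Sigma P_\Sigma^{q+1}$ and take their colimit. The result has global sections $\colim_\Sigma C^q_\Sigma(H)$, and its stalk at $(x_0,\dots,x_q)$ is $H(Z)$, with $Z$ as in Lemma \ref{lem:stalks}. That lemma therefore gives
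$$\colim_\Sigma C^q_\Sigma(F)\simeq\colim_\Sigma C^q_\Sigma(G).$$
Totalization of $t$-truncated spaces commutes with filtered colimits, and $G$ is a sheaf. Hence
$$\colim_\Sigma\Tot C^\bullet_\Sigma(F)\simeq G(X_\infty).$$

Choose $\Sigma$ so that $c|_{X_\infty}$ lifts to $\Tot C^\bullet_\Sigma(F)$, and number $P_\Sigma$ as $\{0,\dots,r\}$. We have $\Tot C^\bullet_\Sigma(F)\simeq\lim_{I\in\cP}F(U_I)$, since both sides are the sections of $F$ over the sieve generated by the cover. For large $\lambda$, the sections $s_0,\dots,s_r$ are defined on $X_\lambda$ and have no common zero there. They color $X_\lambda$ by the complex $K^\lambda$ whose value at $I$ is the set of connected components of $\{s_I\ne0\}\subset X_\lambda$. As $\cP$ is a finite poset,
$$\lim_{I\in\cP}F(U_I)\simeq\colim_\lambda\,\lim_{I\in\cP}B^{K^\lambda_I}\simeq\colim_\lambda\Hom(|K^\lambda|,B).$$
So for some $\lambda$ there is a map $b:|K^\lambda|\to B$ such that $\kappa^*b$ and $c$ become equivalent over $X_\infty$. They are then equivalent over some $X_{\lambda'}$ lying above $X_\lambda$. Take $X'=X_{\lambda'}$, with the coloring pulled back from $X_\lambda$.
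\end{proof}

\section{A higher Riemann existence theorem}

\begin{definition}
Let $\cE$ be a $\pi$-finite stack over a projective variety $X$. A \textbf{finite model} of $\cE$ is a finite, topologically syntomic $X$-scheme $Y$ with an $X$-morphism $Y\to\cE$ having the following property: for every finite morphism $T\to X$ and every $m\le\depth(T)$, the map
$$(Y\times_XT)_\an\longrightarrow(\cE\times_XT)_\an$$
is $m$-connected.
\end{definition}

\begin{theorem}\label{thm:main}
Every $\pi$-finite stack over a projective variety has a finite model.
\end{theorem}

\begin{proof}
Let $\cE$ be given by $\wB\to B$ and $c\in\Gamma(X;B)$. After discarding components of $X$ and $B$, we may assume that the fibers of $\wB\to B$ are non-empty. Choose $X'$, $K$, $b$ and an equivalence $c|_{X'}\simeq\kappa^*b$ as in Proposition \ref{prop:combinatorial}. Represent the homotopy pullback of $\wB$ along $b$ by a minimal Kan fibration $\bfE\to\bfK$, and let $Y=Y^0$ be the associated finite $X'$-scheme. It is topologically syntomic over $X'$ by Lemma \ref{lem:local}, and hence over $X$, because $X'\to X$ is syntomic.

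The composite $\widetilde b:|S^0|\to|\bfE|\to\wB$ lies over $b$. The coloring of $Y$ by $S^0$ lies over that of $X'$ by $K$, so $\kappa^*\widetilde b\in\Gamma(Y;\wB)$ is a lift of $c|_Y$. This lift is an $X$-morphism $Y\to\cE$. By (\ref{eq:mu}), its analytification is the composite
$$Y_\an\longrightarrow X'_\an\times_{|K|}|\bfE|\simeq(\cE\times_XX')_\an\longrightarrow\cE_\an .$$
Suppose that $\depth(X)\ge m$. By Proposition \ref{prop:monic}, $\depth(X')\ge m$ and $X'_\an\to X_\an$ is $m$-connected. The last arrow is a homotopy base change of this map, so it is $m$-connected. The first arrow is $m$-connected by Proposition \ref{prop:connected}. This proves the required property for $T=X$.

For a general finite $T\to X$, the scheme $X'\times_XT$ is a monic tower over $T$, and it inherits a coloring by $K$. The cover which $\bfE$ defines over it is the reduction of $Y\times_XT$. The same argument therefore applies with $T$ in place of $X$.
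\end{proof}

Theorem \ref{thm:intro} follows, since there $\depth(X)\ge n$ by Theorem \ref{thm:HL}. Corollary \ref{cor:GS} is the case of the constant stack with fiber $V$ over $\bP^n_\bQ$, as $\bC\bP^n\to\bC\bP^\infty$ is $(2n+1)$-connected.

Theorem \ref{thm:RET} concerns morphisms as well as objects. For finite models, morphisms are recovered after passing to a cover which does not change the homotopy type in the relevant range.

\begin{theorem}\label{thm:maps}
Let $Y$ be a finite model of $\cE\to X$. Let $T\to X$ be finite with $\depth(T)\ge m$, and let $u:T\to\cE$ be an $X$-morphism. Then there are a variety $T'$ with $\depth(T')\ge m$ and finite $X$-morphisms
$$T\longleftarrow T'\longrightarrow Y$$
such that $T'_\an\to T_\an$ is $m$-connected and the two maps $T'\to\cE$ are equivalent. If $u$ is also a finite model and $\depth(X)\ge m$, then $T'_\an\to Y_\an$ is $m$-connected as well.
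\end{theorem}

\begin{proof}
Let $W=Y\times_XT$. By Lemma \ref{lem:depth}, $\depth(W)\ge m$. The stack $\cZ=Y\times_{\cE}T$ is a $\pi$-finite stack over $W$, defined by the diagonal $\wB\to\wB\times_B\wB$. The space $\cZ_\an$ is the homotopy pullback of
$$W_\an\longrightarrow(\cE\times_XT)_\an\longleftarrow T_\an .$$
Since $Y$ is a finite model, $\cZ_\an\to T_\an$ is $m$-connected. Let $T'$ be a finite model of $\cZ\to W$. Then $\depth(T')\ge m$ and $T'_\an\to\cZ_\an$ is $m$-connected, which proves the first claim. Under the hypotheses of the second, $\depth(Y)\ge m$. Exchanging the roles of $Y$ and $T$ then shows that $\cZ_\an\to Y_\an$ is $m$-connected.
\end{proof}

For $k=\bC$, the equivalence (\ref{eq:comparison}) allows us to take for $u$ any continuous map $T_\an\to\cE_\an$ over $X_\an$.

\begin{example}
For a constant stack over $\bP^n$, no monic tower is needed. Color $\bP^n$ by the $n$-simplex, using the homogeneous coordinates, and let $F$ be a minimal Kan complex for $V$. Then $Y$ is a union of copies of $\bP^n$, one for each $n$-simplex of $F$. Two copies are glued along the coordinate subspace spanned by $I$ exactly when their $I$-faces agree. For $V=K(A,q)$ there are $|A|^{\binom nq}$ copies. For $V=BG$, the complex $|S^0|$ is Milnor's join $G^{*(n+1)}/G$, and $Y$ is a degenerate counterpart of a Godeaux--Serre variety.
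\end{example}

\begin{example}
Let $X$ be a simply connected smooth complex projective variety of dimension $n\ge3$, and let $\Lambda\subset\pi_2(X_\an)$ be any subgroup of finite index. Apply Theorem \ref{thm:intro} to the homotopy fiber of $X_\an\to K(\pi_2(X_\an)/\Lambda,2)$. We obtain a finite cover $Y$ such that $\pi_2(Y_\an)$ maps isomorphically onto $\Lambda$, and $\pi_i(Y_\an)\cong\pi_i(X_\an)$ for all other $i<n$. So subgroups of finite index in $\pi_2$ are realized by finite covers, as those of $\pi_1$ are.
\end{example}

\begin{example}
Let $X$ be a connected smooth complex projective variety of dimension $n$, let $p$ be a prime, and let $\alpha\in H^{q}(X_\an,\bZ/p)$ with $2\le q\le n$. Take a finite model $Y$ of the $K(\bZ/p,q-1)$-fibration classified by $\alpha$. By the Serre exact sequence, the kernel of
$$H^q(X_\an,\bZ/p)\longrightarrow H^q(Y_\an,\bZ/p)$$
is exactly the span of $\alpha$. For instance, let $X=\bP^n$ with hyperplane class $h$, and let $\alpha=h^j$ with $4\le2j\le n$. Then $h^j$ is divisible by $p$ on $Y$ while $h^{j-1}$ is not, and the only non-zero homotopy groups of $Y_\an$ below degree $n$ are $\pi_2=\bZ$ and $\pi_{2j-1}=\bZ/p$.
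\end{example}

\begin{remark}
One cannot replace $n$ by $n+1$ in the statement of Theorem \ref{thm:intro}. The fundamental group of a projective curve is torsion-free, so no finite cover of $\bP^1$ has a $2$-connected map to $\bC\bP^1\times BG$ for a finite group $G\ne1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar} M.~Artin, \emph{On the joins of Hensel rings}, Adv. Math. \textbf{7} (1971), 282--296.

\bibitem{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4)}, Lecture Notes in Math. 269, 270, 305, Springer, 1972--73.

\bibitem{AM} M.~Artin and B.~Mazur, \emph{Etale homotopy}, Lecture Notes in Math. 100, Springer, 1969.

\bibitem{AH} M.~F.~Atiyah and F.~Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology \textbf{1} (1962), 25--45.

\bibitem{Bh} B.~Bhatt, \emph{Annihilating the cohomology of group schemes}, Algebra Number Theory \textbf{6} (2012), 1561--1577.

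\bibitem{BG} S.~Bloch and D.~Gieseker, \emph{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. \textbf{12} (1971), 112--117.

\bibitem{Ca} D.~Carchedi, \emph{On the \'etale homotopy type of higher stacks}, arXiv preprint, 2015.

\bibitem{ERW} J.~Ebert and O.~Randal-Williams, \emph{Semisimplicial spaces}, Algebr. Geom. Topol. \textbf{19} (2019), 2099--2150.

\bibitem{GJ} P.~Goerss and J.~F.~Jardine, \emph{Simplicial homotopy theory}, Progr. Math. 174, Birkh\"auser, 1999.

\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{HL} H.~A.~Hamm and L\^e D.~T., \emph{Rectified homotopical depth and Grothendieck conjectures}, The Grothendieck Festschrift II, Progr. Math. 87, Birkh\"auser, 1990, 311--351.

\bibitem{Ho} M.~Hoyois, \emph{Higher Galois theory}, J. Pure Appl. Algebra \textbf{222} (2018), 1859--1877.

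\bibitem{KV} A.~Kresch and A.~Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. \textbf{36} (2004), 188--192.

\bibitem{La} R.~Lazarsfeld, \emph{A Barth-type theorem for branched coverings of projective space}, Math. Ann. \textbf{249} (1980), 153--162.

\bibitem{Mi} J.~S.~Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem{Se} J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, chapter ``\'Etale Cohomology'', section ``Absolutely integrally closed vanishing''.

\bibitem{St} R.~P.~Stanley, \emph{$f$-vectors and $h$-vectors of simplicial posets}, J. Pure Appl. Algebra \textbf{71} (1991), 319--331.

\end{thebibliography}

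\end{document}
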